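\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title[Two Memory Channels: A Short Proof]{A Short Proof of the Phase Transitions for Elephant Random Walks with Two Memory Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elephant random walk with two memory channels chooses each step from noisy copies of two earlier steps. Maulik, Roy and Sadhukhan showed that it becomes ballistic when the memory parameter exceeds $7/8$, and that its fluctuations also change at $11/16$ and $(113+\sqrt{97})/128$. We give a short proof that uses only classical martingale theory. One explicit Lyapunov function and two moment bounds give almost sure convergence in every regime, with no planar dynamics and no theorem on unstable equilibria. One expansion of the position then gives all the fluctuation results.
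\end{abstract}

\maketitle

\section{Introduction}

Long memory can change the scale on which a random walk moves. The standard example is the elephant random walk of \cite{ST}, which repeats a uniformly chosen earlier step with probability $p$ and reverses it otherwise. It passes from diffusive to superdiffusive growth at $p=3/4$; see \cite{Bercu,CGS}. Saha \cite{Saha} let the walker recall two earlier steps at a time, and predicted that a ballistic regime then appears as well.

This picture was established by Maulik, Roy and Sadhukhan \cite{MRS}. For $p\ne7/8$ they found the almost sure limit of the scaled position $S_n/n$ and the fluctuations around it. Their proof of convergence combines Dulac's criterion, the Poincar\'e--Bendixson theorem, a convergence theorem for stochastic approximation \cite{Kan} and Pemantle's nonconvergence theorem \cite{Pem}. For the fluctuations they use the theorems of Pelletier \cite{Pel1,Pel2} in one regime, and a separate analysis in four lemmas for the other two.

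Ngoc \cite{Ngoc} later proved convergence for $p\le7/8$ with a quadratic Lyapunov function, which settled the case $p=7/8$. Among other results, that paper also reproves the superdiffusive limit for $11/16<p<7/8$ and shows that it is nonzero. It takes the ballistic case $p>7/8$ from \cite{MRS}.

We prove the results of \cite{MRS} by one argument for all $p$. It has three parts.
\begin{itemize}
\item A logarithmic term extends the Lyapunov function of \cite{Ngoc} to the ballistic regime. This removes the differential equation from the proof.
\item Two moment bounds dispose of the unstable equilibria. A short induction shows that the proportion of nonzero steps does not tend to zero, replacing a lemma and a three-step argument in \cite{Ngoc}. The Cauchy--Schwarz inequality then takes the place of Pemantle's theorem.
\item One telescoping sum expresses the fluctuations as weighted sums of martingale differences. The three kinds of limit behavior are read off from the weights.
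\end{itemize}
The coordinates, the Lyapunov function for $p\le 7/8$, and the slow variation argument that accompanies it are those of \cite{Ngoc}. Linearizing along eigenvectors is the usual approach to fluctuations, as in \cite{MRS,Pel2,Zhang}. No result of these papers is used in our proofs.

Section~\ref{sec:model} defines the walk and states the results. Section~\ref{sec:related} describes two processes from which we borrow ideas. Section~\ref{sec:mart} contains the martingale arguments, and Section~\ref{sec:proofs} deduces the main results from them.

\section{The Model and the Main Results}\label{sec:model}

\subsection{Random Walk with Two Memory Channels}

Fix $p\in(0,1)$. Let $X_1,X_2$ be independent fair signs. For $n\ge2$, put
\[
X_{n+1}=\operatorname{sgn}\bigl(\alpha_{1,n+1}X_{U_{1,n+1}}+\alpha_{2,n+1}X_{U_{2,n+1}}\bigr),\qquad \operatorname{sgn}0=0.
\]
Here each $U_{i,n+1}$ is uniform on $\{1,\dots,n\}$, and each $\alpha_{i,n+1}$ equals $1$ with probability $p$ and $-1$ otherwise. These four variables are independent of each other and of the past. The walk is $S_n=X_1+\dots+X_n$. It is \emph{symmetric}: $(-S_n)$ has the same law as $(S_n)$.

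\subsection{Main Results}

Throughout, we write
\begin{equation}\label{eq:const}
a=2p-1,\qquad b=\max\{a,\tfrac34\},\qquad \zeta=2-\frac1b,\qquad c=\frac{\sqrt{(2b-1)(4b-3)}}{b^2}.
\end{equation}
For $p\le7/8$ we have $\zeta=2/3$ and $c=0$. For $p>7/8$ we have $c=\sqrt{32p^2-52p+21}/(2p-1)^2$. The first result is \cite[Theorem 2.1]{MRS}, together with the case $p=7/8$ from \cite{Ngoc}.

\begin{theorem}[Almost sure convergence]\label{thm:slln}
For every $p\in(0,1)$, $S_n/n$ converges almost surely to a random variable $\Lambda_p$, distributed as $c$ times a fair sign.
\end{theorem}

The fluctuations are described by two exponents $y_1,y_2$ and two row vectors $\ell_1,\ell_2$. For $p<7/8$, let
\[
y_1=\frac{7-8p}{3},\qquad y_2=1,\qquad \ell_1=(1,0),\qquad \ell_2=(0,0).
\]
For $p>7/8$, let
\[
y_{1,2}=\frac{5p-4\mp\sqrt{-64p^3+161p^2-134p+37}}{2p-1},\qquad
\ell_1=\frac{(y_2,-ac)}{y_2-y_1},\qquad \ell_2=\frac{(-y_1,ac)}{y_2-y_1}.
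\]
In both cases, set
\[
C=\begin{pmatrix}\zeta-c^2&c(1-\zeta)\\ c(1-\zeta)&\zeta(1-\zeta)\end{pmatrix},\qquad
\sigma_{ij}=\ell_iC\ell_j^\top,\qquad p_*=\frac{113+\sqrt{97}}{128}.
\]
The matrix $C$ is positive definite, since $0<\zeta<1$ and $\det C=\zeta(1-\zeta)(1-b)^2(2b+3)/b^3$. The second result is \cite[Theorem 2.5]{MRS}.

\begin{theorem}[Central limit behavior]\label{thm:clt}\leavevmode
\begin{enumerate}
\item[a)] If $p\in(0,\frac{11}{16})\cup(p_*,1)$, then
\[
\sqrt n\Bigl(\frac{S_n}n-\Lambda_p\Bigr)\xrightarrow{d}N\bigl(0,\Sigma^{(1)}_p\bigr),\qquad
\Sigma^{(1)}_p=\sum_{i,j=1}^2\frac{\sigma_{ij}}{y_i+y_j-1}.
\]
For $p<11/16$ the variance is $2/(11-16p)$.
\item[b)] If $p\in\{\frac{11}{16},p_*\}$, then
\[
\sqrt{\frac n{\log n}}\Bigl(\frac{S_n}n-\Lambda_p\Bigr)\xrightarrow{d}N\bigl(0,\Sigma^{(2)}_p\bigr),\qquad \Sigma^{(2)}_p=\sigma_{11}.
\]
For $p=11/16$ the variance is $2/3$.
\item[c)] If $p\in(\frac{11}{16},\frac78)\cup(\frac78,p_*)$, then $n^{y_1}(S_n/n-\Lambda_p)$ converges almost surely to a finite random variable.
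\end{enumerate}
\end{theorem}

Remark~\ref{rem:var} matches these variances with those of \cite{MRS}, and corrects the constant printed there for $p=p_*$. The two remaining limit theorems of that paper, \cite[Theorems 2.6 and 2.10]{MRS}, follow as a by-product.

\begin{theorem}[Iterated logarithm and quadratic strong laws]\label{thm:lil}
Let $\xi_n=S_n/n-\Lambda_p$. In case \textup{a)} above, almost surely and for each choice of sign,
\[
\limsup_{n\to\infty}\frac{\pm\sqrt n\,\xi_n}{\sqrt{2\log\log n}}\le\sum_{i=1}^2\sqrt{\frac{\sigma_{ii}}{2y_i-1}},\qquad
\frac1{\log n}\sum_{k=1}^n\xi_k^2\to\Sigma^{(1)}_p,
\]
and the upper limit equals $(\Sigma_p^{(1)})^{1/2}$ when $p<11/16$. In case \textup{b)}, almost surely,
\[
\limsup_{n\to\infty}\frac{\pm\sqrt n\,\xi_n}{\sqrt{2\log n\log\log\log n}}=\sqrt{\Sigma^{(2)}_p},\qquad
\frac1{\log\log n}\sum_{k=2}^n\frac{\xi_k^2}{(\log k)^2}\to\Sigma^{(2)}_p.
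\]
\end{theorem}

\section{Related Processes}\label{sec:related}

This section only explains where two ideas come from.

\subsection{The Classical Elephant Random Walk}

With one channel, the conditional mean of the next position is $1+a/n$ times the current one. Dividing by the product of these factors gives a martingale \cite{Bercu,CGS}, whose limit for $a>1/2$ is almost surely nonzero \cite{GLR,Qin}. With two channels the factors become random, but the same normalization works. In Lemma~\ref{lem:log} we show that the limit is nonzero by the familiar pairing of a Paley--Zygmund bound with a zero--one law.

\subsection{Predator--Prey Systems}

For $p>7/8$, the squared velocity $v=(S_n/n)^2$ behaves on average like a prey population, with the proportion of nonzero steps as its predator. The classical Lyapunov functions for such systems contain Volterra's term $v-v_*\log v$, where $v_*$ is the equilibrium value; see \cite{Goh}. This is the source of the logarithm in \eqref{eq:V}.

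\section{Applications of Martingale Theory}\label{sec:mart}

Let $\F_n=\sigma(X_1,\dots,X_n)$ and $\E_n=\E(\,\cdot\mid\F_n)$. Besides L\'evy's zero--one law and Kronecker's lemma, Theorems~\ref{thm:slln} and~\ref{thm:clt} need the following standard facts. In them, $d_k$ and $d_{n,k}$ are square-integrable martingale differences for $(\F_k)$.
\begin{enumerate}
\item[(M1)] The series $\sum d_k$ converges almost surely on $\{\sum\E_{k-1}d_k^2<\infty\}$ \cite[Theorem 2.15]{HH}.
\item[(M2)] For a universal constant $K_0$, $\E(\sum d_k)^4\le K_0\,\E(\sum d_k^2)^2$ \cite[Theorem 2.10]{HH}.
\item[(M3)] A nonnegative, integrable, adapted sequence $(Y_n)$ has a finite limit almost surely on $\{\sum(\E_nY_{n+1}-Y_n)^+<\infty\}$ \cite{RS}.
\item[(M4)] Suppose that $\max_{k\le n}\|d_{n,k}\|_\infty\to0$ and $\sum_{k\le n}\E_{k-1}d_{n,k}^2\to\eta<\infty$ almost surely. Then $\E(\mathbf 1_A\exp(\mathrm it\sum_{k\le n}d_{n,k}))\to\E(\mathbf 1_A\exp(-t^2\eta/2))$ for every event $A$ and real $t$ \cite[Theorem 3.2 and Corollary 3.1]{HH}.
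\end{enumerate}

\subsection{The Recursion}

For $n\ge2$, let $N_n=X_1^2+\dots+X_n^2\ge2$ be the number of nonzero steps. Put $x_n=S_n/n$, $z_n=N_n/n$ and $Z_n=(x_n,z_n)^\top$, so that $|x_n|\le z_n\le1$.

Given $\F_n$, each channel returns $\pm1$ with probability $\pi_\pm=(z_n\pm ax_n)/2$, and $0$ otherwise. So $X_{n+1}=\pm1$ with probability $\pi_\pm^2+2\pi_\pm(1-z_n)$. Subtracting and adding gives
\begin{equation}\label{eq:mq}
m_n:=\E_nX_{n+1}=a(2-z_n)x_n,\qquad q_n:=\E_nX_{n+1}^2=2z_n-\tfrac32z_n^2+\tfrac12a^2x_n^2.
\end{equation}
With the bounded martingale differences $e_{n+1}=(X_{n+1}-m_n,\,X_{n+1}^2-q_n)^\top$, we get
\begin{equation}\label{eq:rec}
Z_{n+1}-Z_n=\frac{h(Z_n)+e_{n+1}}{n+1},\qquad
h(x,z)=\begin{pmatrix}f(x,z)\\ g(x,z)\end{pmatrix}=\begin{pmatrix}x\,(a(2-z)-1)\\ z-\frac32z^2+\frac12a^2x^2\end{pmatrix}.
\end{equation}
By \eqref{eq:const}, $(b-a)c=0$ and $a^2c^2=\zeta(3\zeta-2)$. Hence
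\begin{equation}\label{eq:fg}
bf=-x\bigl(b-a+ab(z-\zeta)\bigr),\qquad 2g=a^2(x^2-c^2)-(3z+3\zeta-2)(z-\zeta).
\end{equation}
In particular $h(\pm c,\zeta)=0$.

Write $u_n\simeq v_n$ if the series $\sum(u_n-v_n)$ converges almost surely. We allow finitely many of its terms to be undefined, and drop them.

\begin{lemma}\label{lem:poly}
Let $\phi$ be a polynomial in $(x,z)$. Then
\begin{equation}\label{eq:chain}
\phi(Z_{n+1})-\phi(Z_n)\simeq\frac{(\nabla\phi\cdot h)(Z_n)}{n+1}.
\end{equation}
Moreover, $\phi(Z_n)\to0$ whenever $\sum\phi(Z_n)/(n+1)$ converges.
\end{lemma}

\begin{proof}
By Taylor's formula, the two sides of \eqref{eq:chain} differ by $\nabla\phi(Z_n)\cdot e_{n+1}/(n+1)+O(n^{-2})$, and (M1) applies.

For the second claim, fix $\varepsilon>0$ and average $\phi(Z_k)$ over $n\le k\le(1+\varepsilon)n$ with weights $1/(k+1)$. The total weight tends to $\log(1+\varepsilon)$, so the average tends to $0$ by Cauchy's criterion. Since $Z_{k+1}-Z_k=O(1/k)$, the average is within $O(\varepsilon)$ of $\phi(Z_n)$. Now let $\varepsilon\to0$.
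\end{proof}

\subsection{Two Moment Bounds}

\begin{lemma}\label{lem:z}
For all $n\ge2$, $\E(1/z_n)\le3$. Consequently $\PP(z_n\to0)=0$.
\end{lemma}

\begin{proof}
Let $W_n=(n-1)/(N_n-1)\ge1/z_n$. Since $q_n/z_n\ge2-\frac32z_n$ and $N_n\le2(N_n-1)$,
\[
\E_nW_{n+1}=n\Bigl(\frac{1-q_n}{N_n-1}+\frac{q_n}{N_n}\Bigr)=\frac{n-q_n/z_n}{N_n-1}\le\frac{n-2}{n-1}\,W_n+\frac3n.
\]
As $W_2=1$, induction gives $\E W_n\le3$. Fatou's lemma gives the second claim.
\end{proof}

\begin{lemma}\label{lem:log}
Let $p>7/8$. Then almost surely $x_n\ne0$ for all large $n$, and \eqref{eq:chain} also holds for $\phi(x,z)=\log|x|$.
\end{lemma}

\begin{proof}
Put $\beta_k=a(2-z_k)\in[\frac34,2]$ and $\Pi_n=\prod_{k=2}^{n-1}(1+\beta_k/k)$. By \eqref{eq:mq}, $M_n=S_n/\Pi_n$ is a martingale with increments $M_k-M_{k-1}=(X_k-m_{k-1})/\Pi_k$. From $(1+1/k)^{3/4}\le1+\beta_k/k\le(1+1/k)^2$ we get
\[
(k/n)^{3/4}\le\Pi_k/\Pi_n\le(k/n)^2,\qquad k\ge n.
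\]
The lower bound gives $\Pi_n^2\sum_{k>n}(M_k-M_{k-1})^2\le4\sum_{k>n}(n/k)^{3/2}\le8n$. So $M_n$ converges almost surely and in $L^2$ to some $M$. Applying (M2) to $\Pi_nM-S_n$, conditionally on $\F_n$, we find a constant $K$ with
\[
\E_n(\Pi_nM)^4\le K(S_n^2+n)^2.
\]
For $n\le k<2n$ we have $\E_kS_{k+1}^2-S_k^2=2\beta_kS_k^2/k+q_k\ge z_k/2\ge z_n/4$, because $N_k\ge N_n$. As $\Pi_{2n}\le4\Pi_n$, it follows that
\[
\E_n(\Pi_nM)^2\ge\E_n(\Pi_nM_{2n})^2\ge\frac{\E_nS_{2n}^2}{16}\ge\frac{z_n(S_n^2+n)}{64}.
\]
By the Cauchy--Schwarz inequality,
\[
\PP(M\ne0\mid\F_n)\ge\frac{\bigl(\E_n(\Pi_nM)^2\bigr)^2}{\E_n(\Pi_nM)^4}\ge\frac{z_n^2}{64^2K}.
\]
On $\{M=0\}$ the left side tends to $0$ almost surely, by L\'evy's zero--one law. So Lemma~\ref{lem:z} shows that $M\neq0$ almost surely.

Thus $x_n=M_n\Pi_n/n$ is eventually nonzero and $\log|M_n|$ converges. Therefore
\[
\log|x_{n+1}|-\log|x_n|\simeq\log\frac{n+\beta_n}{n+1}\simeq\frac{\beta_n-1}{n+1}=\frac{f(Z_n)}{(n+1)x_n}.\qedhere
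\]
\end{proof}

\subsection{The Lyapunov Function}

\begin{theorem}\label{thm:conv}
For every $p\in(0,1)$, almost surely $z_n\to\zeta$ and $x_n^2\to c^2$.
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{eq:V}
V(x,z)=(z-\zeta)^2+\frac b2x^2-bc^2\log|x|,
\end{equation}
with the last term omitted when $c=0$. Note that $V\ge0$ for $|x|\le1$. Substitute \eqref{eq:fg} into $\nabla V\cdot h=(x^2-c^2)\,bf/x+2(z-\zeta)g$ and use $(b-a)c=0$. This gives $\nabla V\cdot h=-D$, where
\[
D=(b-a)\bigl(1+a(z-\zeta)\bigr)x^2+(3z+3\zeta-2)(z-\zeta)^2.
\]
We have $\zeta\ge2/3$, with equality when $b>a$. Hence, for $0\le z\le1$,
\begin{equation}\label{eq:D}
D\ge\tfrac13(b-a)x^2+3z(z-\zeta)^2\ge0.
\end{equation}

By Lemmas~\ref{lem:poly} and~\ref{lem:log}, $V(Z_{n+1})-V(Z_n)\simeq-D(Z_n)/(n+1)$. Since $V\ge0$, the series $\sum D(Z_n)/(n+1)$ converges almost surely. So $D(Z_n)\to0$ by Lemma~\ref{lem:poly}. By \eqref{eq:D}, the only possible limit points of $z_n$ are $0$ and $\zeta$. Its increments tend to zero, so it converges to one of them, and Lemma~\ref{lem:z} excludes $0$.

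If $a<b$, then \eqref{eq:D} also gives $x_n^2\to0=c^2$. If $a=b$, take $\phi=z$ in \eqref{eq:chain}. As $z_n$ converges, so does $\sum g(Z_n)/(n+1)$, and Lemma~\ref{lem:poly} gives $g(Z_n)\to0$. By \eqref{eq:fg}, $x_n^2\to c^2$.
\end{proof}

\subsection{An Expansion around the Limit}

From now on $p\ne7/8$. The Jacobian of $h$ at $(c,\zeta)$ is $-B$, where
\[
B=\begin{pmatrix}1-a/b&ac\\-a^2c&3\zeta-1\end{pmatrix}.
\]

\begin{lemma}\label{lem:eig}
The matrix $B$ is diagonalizable, with eigenvalues $y_1>0$ and $y_2\ge1$. We have $\ell_iB=y_i\ell_i$ and $\ell_1+\ell_2=(1,0)$. Cases \textup{a)}, \textup{b)} and \textup{c)} of Theorem~\ref{thm:clt} correspond to $y_1>\frac12$, $y_1=\frac12$ and $y_1<\frac12$, respectively.
\end{lemma}

\begin{proof}
For $p<7/8$ we have $B=\operatorname{diag}((7-8p)/3,\,1)$, and all claims are immediate. For $p>7/8$ the characteristic polynomial is
\[
\chi(y)=y^2-\frac{5a-3}a\,y+\frac{(2a-1)(4a-3)}a,
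\]
with roots $y_1,y_2$. Since $\chi(0)>0$ and $\chi(1)=2(a-1)(4a-3)/a<0$, we have $0<y_1<1<y_2$. So $y_1-\frac12$ has the sign of $\chi(\frac12)=(32a^2-49a+18)/(4a)$. For $a>3/4$ this is the sign of $a-(49+\sqrt{97})/64=2(p-p_*)$. Finally, $\ell_iB=y_i\ell_i$ follows from $y_1+y_2=3\zeta-1$ and $y_1y_2=a^3c^2$.
\end{proof}

Let $\Delta_n=Z_n-(c,\zeta)^\top$ and $\Omega_+=\{\Delta_n\to0\}$. Below, the constants in $O(\cdot)$ may be random.

\begin{theorem}\label{thm:exp}
Let $0<\theta<\min\{y_1,\frac12\}$. Almost surely on $\Omega_+$, for $n\ge3$,
\begin{equation}\label{eq:exp}
x_n-c=\sum_{i=1}^2n^{-y_i}\sum_{k=3}^nk^{y_i-1}(\ell_ie_k+r_{i,k}),\qquad r_{i,k}=O(k^{-2\theta}).
\end{equation}
\end{theorem}

\begin{proof}
Give $\mathbb R^2$ an inner product in which an eigenbasis of $B$ is orthonormal. Then $\langle v,Bv\rangle\ge y\|v\|^2$, where $y=\min\{y_1,y_2\}>\theta$. Also $h(Z_n)=-B\Delta_n+O(\|\Delta_n\|^2)$. So on $\Omega_+$, \eqref{eq:rec} gives
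\[
\E_n\|\Delta_{n+1}\|^2\le\Bigl(1-\frac{2y+o(1)}n\Bigr)\|\Delta_n\|^2+O(n^{-2}).
\]
There, $Y_n=n^{2\theta}\|\Delta_n\|^2$ satisfies $\E_nY_{n+1}\le Y_n+O(n^{2\theta-2})$ for all large $n$. By (M3), $\|\Delta_n\|^2=O(n^{-2\theta})$ almost surely on $\Omega_+$.

Now apply $\ell_i$ to \eqref{eq:rec}. Since $1-y_i/(n+1)=(n/(n+1))^{y_i}+O(n^{-2})$, we obtain
\[
(n+1)^{y_i}\ell_i\Delta_{n+1}-n^{y_i}\ell_i\Delta_n=(n+1)^{y_i-1}\bigl(\ell_ie_{n+1}+O(n^{-2\theta})\bigr).
\]
Sum over $n$, absorb the initial value into $r_{i,3}$, and use $x_n-c=\ell_1\Delta_n+\ell_2\Delta_n$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:slln}]
By Theorem~\ref{thm:conv}, $|x_n|\to c$ almost surely. As $x_{n+1}-x_n\to0$, the sequence $x_n$ converges to $c$ or to $-c$. By symmetry, the two limits are equally likely.
\end{proof}

Thus $\Omega_+=\{\Lambda_p=c\}$ up to a null set. Reflecting the walk changes the signs of both $\Lambda_p$ and $x_n-\Lambda_p$. It therefore suffices to prove the remaining theorems conditionally on $\Omega_+$. Since $(m_n,q_n)\to(\Lambda_p,\zeta)$, we have
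\begin{equation}\label{eq:cov}
\E_n(e_{n+1}e_{n+1}^\top)=\begin{pmatrix}q_n-m_n^2&m_n(1-q_n)\\ m_n(1-q_n)&q_n(1-q_n)\end{pmatrix}\to C\quad\text{on }\Omega_+.
\end{equation}
Off $\Omega_+$ the limit is the same matrix with $-c$ in place of $c$, which is also positive definite.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
In case c) we have $y_1<1/2$. Choose $\theta\in(y_1/2,y_1)$ in \eqref{eq:exp}. For $i=1,2$, the series $\sum_kk^{y_1-1}(\ell_ie_k+r_{i,k})$ converges, by (M1) and because $2\theta>y_1$. Multiply \eqref{eq:exp} by $n^{y_1}$. The term $i=1$ then converges, and the term $i=2$ tends to $0$ by Kronecker's lemma. This proves c).

In cases a) and b), choose $\theta=1/3$ and write \eqref{eq:exp} as
\begin{equation}\label{eq:T}
x_n-c=T_{1,n}+T_{2,n}+R_n,\qquad T_{i,n}=n^{-y_i}G_{i,n},\qquad G_{i,n}=\sum_{k=3}^nk^{y_i-1}\ell_ie_k.
\end{equation}
Since $\sum k^{-1/2}|r_{i,k}|<\infty$, we have $R_n=O(n^{-1/2})$. In case a), Kronecker's lemma improves this to $R_n=o(n^{-1/2})$. So $\rho_nR_n\to0$ on $\Omega_+$, where $\rho_n=\sqrt n$ in case a) and $\rho_n=\sqrt{n/\log n}$ in case b).

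The variable $\rho_n(T_{1,n}+T_{2,n})$ is a sum of martingale differences, uniformly bounded by a deterministic multiple of $\rho_nn^{-\min\{y_1,1\}}$, which tends to $0$. Their conditional variances add up to
\[
\rho_n^2\sum_{i,j=1}^2n^{-y_i-y_j}\sum_{k=3}^nk^{y_i+y_j-2}\,\ell_i\,\E_{k-1}(e_ke_k^\top)\,\ell_j^\top.
\]
The sum $\sum_{k\le n}k^{s-1}$ is asymptotic to $n^s/s$ for $s>0$ and to $\log n$ for $s=0$. So by \eqref{eq:cov} the last display converges almost surely. Its limit on $\Omega_+$ is $\Sigma^{(1)}_p$ in case a) and $\Sigma^{(2)}_p$ in case b). Now apply (M4) with $A=\Omega_+$.

For $p<7/8$ we have $\sigma_{11}=2/3$, $\ell_2=0$ and $2y_1-1=(11-16p)/3$. This gives the two explicit variances.
\end{proof}

\begin{remark}\label{rem:var}
For $p\ge p_*$, the variances in \cite{MRS} are written through the Jacobian and the noise covariance at the random limit, in the coordinates $(z\pm x)/2$. In our coordinates, on $\Omega_+$, the first of them reads
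\[
\int_0^\infty e^t\,(1,0)\,e^{-tB}\,C\,e^{-tB^\top}(1,0)^\top\,dt.
\]
This is positive and equals $\Sigma^{(1)}_p$, because $(1,0)e^{-tB}=\sum_ie^{-ty_i}\ell_i$. The second is the noise variance along the component of $(1,0)$ belonging to $y_1$, which is $\sigma_{11}$. By symmetry both have the same values off $\Omega_+$. Hence the Gaussian mixtures of \cite{MRS} are ordinary Gaussian laws.

The second formula requires left eigenvectors of the Jacobian, and the proof in \cite{MRS} uses them as such. The explicit vectors printed there are instead right eigenvectors, at one of the two limit points. Among the constants in the main results, this affects only $\Sigma^{(2)}_{p_*}$, whose correct value is $\sigma_{11}\approx0.136$.
\end{remark}

The last theorem needs one more classical fact, Stout's law of the iterated logarithm \cite{Stout}. Let $G_n$ be a martingale whose conditional variances sum to $s_n^2\to\infty$. Suppose that $|G_n-G_{n-1}|$ has a predictable bound which is $o(s_n/\sqrt{\log\log s_n^2})$ almost surely. Then $\limsup\pm G_n/\sqrt{2s_n^2\log\log s_n^2}=1$ almost surely.

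\begin{proof}[Proof of Theorem~\ref{thm:lil}]
By \eqref{eq:cov}, Stout's law applies to $G_{i,n}$ whenever $\ell_i\ne0$, and $s_n^2\sim\sigma_{ii}\sum_{k\le n}k^{2y_i-2}$ on $\Omega_+$. Inserting this in \eqref{eq:T} gives all the claims on upper limits. Indeed, $R_n$ is negligible, $T_{2,n}=0$ for $p<7/8$, and $T_{2,n}=O(\sqrt{(\log\log n)/n})$ in case b).

For the quadratic laws, fix any pair $(i,j)$ in case a), and $i=j=1$ in case b). Put
\[
H_k=G_{i,k}G_{j,k},\qquad v_k=\sum_{l=1}^kl^{y_i+y_j-2},\qquad \delta_k=\frac{v_k-v_{k-1}}{v_k},\qquad w_k=\frac{H_k-H_{k-1}}{v_k}.
\]
Then $\sum_{k\le n}\delta_k\sim\log v_n$. By \eqref{eq:cov} and Stout's law, on $\Omega_+$,
\[
\E_{k-1}w_k=(\sigma_{ij}+o(1))\delta_k,\qquad \E_{k-1}w_k^2=O(\delta_k\log\log v_k),\qquad H_k/v_k=O(\log\log v_k).
\]
So $\sum(w_k-\E_{k-1}w_k)/\log v_k$ converges by (M1), and Kronecker's lemma gives $\sum_{k\le n}w_k=(\sigma_{ij}+o(1))\log v_n$. Summing by parts,
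\begin{equation}\label{eq:qsl}
\frac1{\log v_n}\sum_{k<n}H_k\bigl(v_k^{-1}-v_{k+1}^{-1}\bigr)\to\sigma_{ij}.
\end{equation}

In case a), let $s=y_i+y_j-1$. Then $\log v_n\sim s\log n$ and $v_k^{-1}-v_{k+1}^{-1}\sim s^2k^{-y_i-y_j}$. So \eqref{eq:qsl} gives $\sum_{k\le n}T_{i,k}T_{j,k}/\log n\to\sigma_{ij}/s$ for $i=j$. This implies $\sum_{k\le n}|T_{1,k}T_{2,k}|=O(\log n)$, and the same conclusion follows for $i\ne j$. Summing over $i,j$ and using $\sum_{k\le n}R_k^2=o(\log n)$ proves the claim.

In case b), $\log v_n\sim\log\log n$ and $v_k^{-1}-v_{k+1}^{-1}\sim1/(k(\log k)^2)$. So \eqref{eq:qsl} is the claim with $T_{1,k}$ in place of $\xi_k$. The difference is negligible, because $\sum(T_{2,k}+R_k)^2/(\log k)^2<\infty$.
\end{proof}

\end{document}
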